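\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\sn{\operatorname{sn}}
\def\cn{\operatorname{cn}}
\def\dn{\operatorname{dn}}
\def\oh{\mathsf{oh}}
\def\eh{\mathsf{eh}}
\def\opk{\mathsf{opk}}
\def\epk{\mathsf{epk}}
\def\ind{\mathsf{ind}}
\def\wt{\mathsf{wt}}
\def\J{\mathcal{J}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\sU{\mathsf{U}}
\def\sD{\mathsf{D}}
\def\sA{\mathsf{A}}
\def\sB{\mathsf{B}}

\begin{document}
\begin{center}
{\Large\bf Words, Jacobi permutations and\\ the addition theorem for elliptic functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
The Taylor coefficients of the Jacobi elliptic functions count permutations in four classical ways, due to Viennot, Dumont, Flajolet, and Flajolet--Fran\c{c}on. We prove that the elliptic functions of a sum $u_1+\cdots+u_m$ count words on $m$ letters. To this end we extend odd and even peaks from permutations to arbitrary words, and show that their generating function is the $m$-fold addition law. The result contains the theorems of Dumont and Flajolet (distinct letters) and the addition formula for $\cn$ (two letters). It shows that the joint distribution of odd and even peaks is symmetric in the multiplicities of the letters, and it interprets the linearization coefficients of the Stieltjes--Carlitz polynomials. We also construct bijections, compatible with the modulus, from Viennot's Jacobi permutations to each of the other three models, and we prove the addition formulas for $\sn$, $\cn$ and $\dn$ bijectively.

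\section{Introduction}

Let $a,b$ be parameters, and define the power series $s,c,d$ in $u$ by
\begin{equation}\label{eq-ode}
s'=cd,\qquad c'=a\,sd,\qquad d'=b\,sc,\qquad s(0)=0,\quad c(0)=d(0)=1.
\end{equation}
For $(a,b)=(-1,-k^2)$ these are the \emph{Jacobi elliptic functions} $\sn,\cn,\dn$ of modulus $k$. For $a=b=1$ they are $\tan,\sec,\sec$, so their Taylor coefficients refine the Euler numbers. Sch\"utzenberger asked in the 1970s for their combinatorial meaning (see~\cite{CoF}). Four answers were found, all in terms of permutations. The purpose of this paper is to find what the addition law counts, and to connect the four answers by bijections.

We first recall these answers. Let $S$ be a finite set of positive integers and let $[n]=\{1,\ldots,n\}$. The empty permutation is a \emph{Jacobi permutation}. A permutation $\pi=\alpha\min(\pi)\beta$ of $S$ is one if $\alpha$ and $\beta$ are Jacobi permutations and $|\beta|$ is even. Write $\J_S$ for the set of Jacobi permutations of $S$, and $\J_n=\J_{[n]}$.

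A letter has \emph{height} $0$ if no smaller letter precedes it. Otherwise its height is one more than that of the nearest smaller letter on its left. Let $\oh(\pi)$ and $\eh(\pi)$ count the letters of odd and of even height. For Jacobi permutations $\sigma$ of odd length and $\pi$ of even length, put
\[
\omega(\sigma)=a^{\frac{\eh(\sigma)-1}{2}}b^{\frac{\oh(\sigma)}{2}},\qquad
\omega_0(\pi)=a^{\frac{\eh(\pi)}{2}}b^{\frac{\oh(\pi)}{2}},\qquad
\omega_1(\pi)=b^{\frac{\eh(\pi)}{2}}a^{\frac{\oh(\pi)}{2}}.
\]
Viennot's interpretation~\cite{Vie}, in the form used here, says that $s,c,d$ are the exponential generating functions of $\omega,\omega_0,\omega_1$. For instance, $\J_4=\{4321,2431,4132,3142,2143\}$ gives $c^{(4)}(0)=a^2+4ab$.

A \emph{peak} of a word $w=w_1\cdots w_N$ of positive integers is a position $t\ge2$ with $w_{t-1}<w_t\ge w_{t+1}$, where $w_{N+1}=0$. A peak $t$ of a permutation is odd or even according to the parity of $w_t$. A word of even length is \emph{alternating} if $w_1<w_2\ge w_3<w_4\ge\cdots<w_N$. The other three interpretations are as follows.
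\begin{itemize}
\item Flajolet~\cite{Fla} proved that the coefficients of $\cn$ count alternating permutations by even valleys or, equivalently, by odd peaks.
\item Flajolet and Fran\c{c}on~\cite{FF} proved that the coefficients of $\sn$ count doubled permutations by descents. A permutation of $[2n+1]$, bordered by $0$ at both ends, is \emph{doubled} if for each $j\in[n]$ the letters $2j-1$ and $2j$ are both local maxima, both local minima, both double ascents or both double descents.
\item Let $D$ be the derivation given by
\[
Dx=yz,\qquad Dy=zx,\qquad Dz=xy.
\]
The \emph{Schett polynomials} $D^nx$ specialize to the coefficients of all three functions~\cite{Sch}. Dumont~\cite{Dum79,Dum81} proved that $D^nx$ counts all permutations of $[n]$ by odd and even peaks. (He used cycle peaks, which correspond to peaks under Foata's fundamental transformation.)
\end{itemize}

There are two recent lines of work on these models. Lin and Ma~\cite{LM} extended the Schett polynomials to multisets by means of weakly increasing trees; see also~\cite{LLY}. Their polynomials count trees rather than words, and depend on the order of the multiplicities. Henke, Hoffman, Stephens, Yuan and Zhuang~\cite{HHSSY} studied ascents and last letters of Jacobi permutations, and Lin, Wen and Yan~\cite{LWY} proved three of their conjectures through bijections with alternating and Andr\'e permutations. The modulus plays no part in those bijections. In fact, no bijection to alternating permutations can send the last letter to the first letter and also preserve the modulus, since $4321$ would have to go to $3412$.

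Our first main result rests on the following definition.

\begin{definition}[Odd and even peaks of a word]
Let $t$ be a peak of a word $w$. Let $l(t)$ and $r(t)$ count the letters smaller than $w_t$ to the left and to the right of position $t$. Let $q(t)$ count the letters equal to $w_t$ to the left of position $t$. Let $\rho(t)$ count the letters equal to $w_t$ in the longest factor $w_tw_{t+1}\cdots$ with no letter smaller than $w_t$. The peak is odd or even according to the parity of
\[
\ind(t)=1+q(t)+r(t)+\rho(t)\,l(t).
\]
Denote by $\opk(w)$ and $\epk(w)$ the numbers of odd and even peaks of $w$.
\end{definition}

For a permutation of $[N]$ we have $\ind(t)=w_t$, so this agrees with the usual notion.

Throughout the paper we use the following notation, with subscripts read modulo $2$:
\[
(x_0,x_1)=(x,y),\qquad (a_0,a_1)=(a,b),\qquad (e_0,e_1)=(c,d).
\]
The \emph{weight} of a word $w$ of length $N$ is
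\[
\wt(w)=x_N\,x^{2\opk(w)}\,y^{2\epk(w)}\,z^{N-2\opk(w)-2\epk(w)}.
\]
Let $W_{n_1,\ldots,n_m}(x,y,z)$ be the total weight of the words on $[m]$ in which each letter $i$ occurs $n_i$ times. For example, the words $2211$, $1122$, $1212$ have weights $xz^4$, $x^3z^2$, $x^3y^2$, and each of $1221$, $2112$, $2121$ has weight $xy^2z^2$. Thus
\[
W_{2,2}=xz^4+x^3z^2+x^3y^2+3xy^2z^2 .
\]
Put $\varphi_n(u)=s(u)^ne_n(u)$, and define polynomials $C_n(\xi)$ by $C_{-1}=0$, $C_0=1$ and
\begin{equation}\label{eq-C}
C_{n+1}(\xi)=\xi\,C_n(\xi)-n^2a_{n-1}C_{n-1}(\xi).
\end{equation}
For $(a,b)=(1,k^2)$ and $(k^2,1)$ these are the two symmetric families of \emph{Stieltjes--Carlitz polynomials}~\cite{Car60}.

\begin{theorem}\label{thm-main}
Let $a=y^2-z^2$, $b=x^2-z^2$, and let $X(u)=\sum_{n\ge0}(D^nx)\,u^n/n!$. For every $m\ge1$,
\begin{equation}\label{eq-main}
X(u_1+\cdots+u_m)=\sum_{n_1,\ldots,n_m\ge0}W_{n_1,\ldots,n_m}(x,y,z)\,\varphi_{n_1}(u_1)\cdots\varphi_{n_m}(u_m).
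\end{equation}
Equivalently,
\begin{equation}\label{eq-op}
W_{n_1,\ldots,n_m}(x,y,z)=\frac{C_{n_1}(D)}{n_1!}\cdots\frac{C_{n_m}(D)}{n_m!}\,x .
\end{equation}
In particular, the distribution of $(\opk,\epk)$ over the permutations of a multiset does not depend on the order of the multiplicities.
\end{theorem}

When all $n_i$ equal $1$, identity~\eqref{eq-op} is Dumont's theorem. Specializing $x,y,z$ gives the addition law for any number of arguments. Here $n_i$ denotes the number of occurrences of $i$ in $w$.

\begin{corollary}\label{cor-add}
For every $m\ge1$,
\begin{equation}\label{eq-cn}
\cn(u_1+\cdots+u_m)=\sum_{w}(-1)^{|w|/2}k^{2\opk(w)}\prod_{i=1}^m\sn^{n_i}u_i\prod_{n_i\ \mathrm{even}}\cn u_i\prod_{n_i\ \mathrm{odd}}\dn u_i,
\end{equation}
where $w$ runs over the alternating words on $[m]$. The same identity holds with $\cn$ and $\dn$ interchanged and $\opk$ replaced by $\epk$. Moreover,
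\begin{equation}\label{eq-sn}
\sn(u_1+\cdots+u_m)=\sum_{w}(-1)^{(|w|-1)/2}k^{2\epk(w)}\prod_{i=1}^m\frac{\sn^{n_i}u_i}{\cn^{n_i+1}u_i}\prod_{n_i\ \mathrm{even}}\dn u_i,
\end{equation}
where $w$ runs over the words on $[m]$ of odd length with no odd peak.
\end{corollary}

Identity~\eqref{eq-cn} contains three classical results. The coefficient of $u_1\cdots u_m$ is Flajolet's theorem. For $m=2$ the alternating words are $1212\cdots12$, and summing the geometric series gives the addition formula for $\cn$. For $k=1$ the parity of peaks disappears, and one obtains Carlitz's generating function for up-down sequences~\cite{Car73}.

A second consequence concerns linearization coefficients. For the orthogonal Sheffer polynomials, which include the case $a=b$ of~\eqref{eq-C}, these were interpreted by Zeng~\cite{Zen}. De M\'edicis and Stanton~\cite{dMS} gave lattice path formulas for products of three general orthogonal polynomials. In the elliptic case we obtain the following formula for any number of factors.

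\begin{corollary}\label{cor-lin}
Let $\mathcal L$ be the linear functional with $\mathcal L(\xi^n)=c^{(n)}(0)$, for which the $C_n$ are orthogonal. Then
\[
\mathcal L\bigl(C_{n_1}\cdots C_{n_m}\bigr)=n_1!\cdots n_m!\sum_w a^{\epk(w)}b^{\opk(w)},
\]
where $w$ runs over the alternating words on $[m]$ in which each $i$ occurs $n_i$ times.
\end{corollary}

Our second main result joins Viennot's model to the other three.

\begin{theorem}\label{thm-bij}
Let $n\ge1$ and $r\ge0$. There are explicit bijections from $\{\pi\in\J_n\mid\oh(\pi)=2r\}$ onto
\begin{itemize}
\item[\upshape(i)] the alternating permutations of $[n]$ with $r$ odd peaks, if $n$ is even;
\item[\upshape(ii)] the doubled permutations of $[n]$ with $2r$ descents, if $n$ is odd;
\item[\upshape(iii)] the permutations of $[n]$ with $(\opk,\epk)=(r,0)$ if $n$ is even, and with $(\opk,\epk)=(0,r)$ if $n$ is odd.
\end{itemize}
\end{theorem}

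The constructions for (i) and (ii) apply to tuples of Jacobi permutations whose letters partition $S$. In the tuples below each $\sigma_i$ has odd length, while $\pi,\pi^0,\pi^1$ have even length and may be empty.
\begin{itemize}
\item $\F_h(S)$ consists of the tuples $(\pi;\sigma_1,\ldots,\sigma_h)$, with weight $\omega_{h\bmod 2}(\pi)\prod_i\omega(\sigma_i)$.
\item For odd $h$, $\G_h(S)$ consists of the tuples $(\sigma_1,\ldots,\sigma_h)$, with weight $\prod_i\omega(\sigma_i)$.
\item For even $h$, $\G_h(S)$ consists of the tuples $(\pi^0,\pi^1;\sigma_1,\ldots,\sigma_h)$, with weight $\omega_0(\pi^0)\omega_1(\pi^1)\prod_i\omega(\sigma_i)$.
\end{itemize}
Thus $\J_S$ is $\F_0(S)$ or $\G_1(S)$, according as $|S|$ is even or odd. Our third main result is a bijective form of the addition theorem.

\begin{theorem}\label{thm-add}
Let $S=S'\cup S''$, where every element of $S'$ is smaller than every element of $S''$. There are explicit bijections
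\begin{align*}
\F_0(S)&\longrightarrow\bigsqcup_{h\ge0}\F_h(S')\times\F_h(S''),\\
\G_1(S)&\longrightarrow\bigsqcup_{i\ge0}\Bigl(\G_{2i+1}(S')\times\G_{2i}(S'')\ \sqcup\ \G_{2i}(S')\times\G_{2i+1}(S'')\Bigr),
\end{align*}
which divide the weight by $a_0a_1\cdots a_{h-1}$ and by $(ab)^i$, respectively. Consequently,
\begin{equation}\label{eq-addition}
\begin{aligned}
c(u+v)&=\frac{c(u)c(v)+a\,s(u)s(v)d(u)d(v)}{1-ab\,s(u)^2s(v)^2},\\
s(u+v)&=\frac{s(u)c(v)d(v)+s(v)c(u)d(u)}{1-ab\,s(u)^2s(v)^2},
\end{aligned}
\end{equation}
and the formula for $d(u+v)$ follows by interchanging $a$ and $b$.
\end{theorem}

The equalities of cardinalities in Theorem~\ref{thm-bij} and the formulas~\eqref{eq-addition} are classical. What is new in these two theorems, as far as we know, is the bijections. The closest earlier ones are those between Jacobi permutations (or increasing even trees) and alternating permutations in~\cite{Vie,KPP,HHSSY,LWY}, and those of Chen and Fu~\cite{CF17,CF23}, which follow the total number of peaks but not their parity.

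{\bf Plan of the paper.} Sec.~\ref{Sec:2} proves Theorem~\ref{thm-main} and its corollaries. Sec.~\ref{Sec:3} encodes tuples of Jacobi permutations by labeled paths and proves Theorem~\ref{thm-bij}. Sec.~\ref{Sec:4} deduces Theorem~\ref{thm-add}.

\section{Proof of Theorem~\ref{thm-main}}\label{Sec:2}

We show that applying $e^{uD}$ to the weight of a word amounts to inserting copies of a new largest letter in all possible ways. Comparing derivatives in~\eqref{eq-ode} gives
\begin{equation}\label{eq-pyth}
e_n^2=1+a_ns^2 .
\end{equation}
Interchanging $a$ and $b$ fixes $s$ and interchanges $c$ and $d$.

The next two lemmas are essentially due to Carlitz~\cite{Car60} and Dumont~\cite{Dum81}. We include proofs in our normalization.

\begin{lemma}\label{lem-exp}
We have $e^{\xi u}=\sum_{n\ge0}C_n(\xi)\varphi_n(u)/n!$.
\end{lemma}

\begin{proof}
By~\eqref{eq-ode} and~\eqref{eq-pyth},
\begin{equation}\label{eq-rec}
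\varphi_n'=n\varphi_{n-1}+(n+1)a_n\varphi_{n+1}.
\end{equation}
Hence the coefficient of $\varphi_n/n!$ in the derivative of the sum is $C_{n+1}+n^2a_{n-1}C_{n-1}=\xi C_n$. The sum equals $1$ at $u=0$, and the lemma follows.
\end{proof}

Now let $a=y^2-z^2$ and $b=x^2-z^2$, so that $a_n=x_{n+1}^2-z^2$ and $Da=Db=0$. The map $f\mapsto e^{uD}f=\sum_n(D^nf)u^n/n!$ is a ring homomorphism that fixes $a$ and $b$. Put $X_n=e^{uD}x_n$ and $Z=e^{uD}z$. Since $D$ commutes with multiplication by $a$ and $b$, Lemma~\ref{lem-exp} gives
\begin{equation}\label{eq-expD}
e^{uD}=\sum_{n\ge0}\varphi_n(u)\,\frac{C_n(D)}{n!}.
\end{equation}

\begin{lemma}\label{lem-flow}
We have
\[
X_n=\sum_{j\ge0}z^jx_{n+j}\,s^je_{n+j}\qquad\text{and}\qquad Z=\frac{z\,cd+xy\,s}{1-z^2s^2}.
\]
\end{lemma}

\begin{proof}
A direct computation gives
\[
D(z^jx_j)=j\,a_{j-1}z^{j-1}x_{j-1}+(j+1)z^{j+1}x_{j+1}.
\]
By~\eqref{eq-C} and induction, $C_j(D)x=j!\,z^jx_j$. So~\eqref{eq-expD} yields the formula for $X_0$, and the formula for $X_1$ follows by interchanging $x$ and $y$. In particular,
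\begin{equation}\label{eq-X}
X=X_0=\frac{x\,c+yz\,sd}{1-z^2s^2}.
\end{equation}
Next, $Z^2=X^2-b$, while by~\eqref{eq-pyth}
\[
(z\,cd+xy\,s)^2-(x\,c+yz\,sd)^2=(z^2d^2-x^2)(c^2-y^2s^2)=-b(1-z^2s^2)^2 .
\]
Thus the two sides of the formula for $Z$ have the same square. Both have constant term $z$, so they are equal.
\end{proof}

Although $a$ and $b$ involve subtraction, multiplication by $Z$ acts on $c$ and $d$ without signs. This is the key point of the proof.

\begin{lemma}\label{lem-Z}
For every $\eta$,
\[
Z\,e_\eta=\sum_{j\ge0}\zeta_j\,s^je_{\eta+j+1},\qquad\text{where}\qquad
\zeta_j=\begin{cases}
z,&j=0,\\
z^{j-1}xy,&j\text{ odd},\\
z^{j-1}x_{\eta+1}^2,&j\ge2\text{ even}.
\end{cases}
\]
\end{lemma}

\begin{proof}
By~\eqref{eq-pyth}, $cd\,e_\eta=e_\eta^2e_{\eta+1}=(1-z^2s^2+x_{\eta+1}^2s^2)\,e_{\eta+1}$. Lemma~\ref{lem-flow} therefore gives
\[
Z\,e_\eta=z\,e_{\eta+1}+\frac{xy\,s\,e_\eta+z\,x_{\eta+1}^2s^2e_{\eta+1}}{1-z^2s^2}.
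\]
It remains to expand the geometric series.
\end{proof}

Let $\mathbf j=(j_0,\ldots,j_N)$ be a sequence of nonnegative integers with sum $|\mathbf j|$. Put $J_i=j_0+\cdots+j_{i-1}$ and $R=\{i\in[N]\mid j_i>0\}$, and define
\begin{equation}\label{eq-g}
g(\mathbf j)=x_{N+|\mathbf j|}\;z^{N+|\mathbf j|-2|R|}\prod_{i\in R}x^2_{N+J_i+(j_i+1)i}.
\end{equation}

\begin{lemma}\label{lem-g}
For $N\ge0$, we have $X_NZ^N=\sum_{\mathbf j=(j_0,\ldots,j_N)}g(\mathbf j)\,\varphi_{|\mathbf j|}(u)$.
\end{lemma}

\begin{proof}
We show by induction on $p=0,\ldots,N$ that
\[
X_NZ^p=\sum_{j_0,\ldots,j_p}x_{N+J}\;z^{p+J-2|R_p|}\Bigl(\prod_{i\in R_p}x^2_{N+J_i+(j_i+1)i}\Bigr)s^Je_{N+J+p},
\]
where $J=j_0+\cdots+j_p$ and $R_p=\{i\in[p]\mid j_i>0\}$. The case $p=0$ is Lemma~\ref{lem-flow}. To pass from $p-1$ to $p$, apply Lemma~\ref{lem-Z} with $\eta=N+J_p+p-1$, and call the summation index $j_p$. The factor $s^Je_{N+J+p}$ comes out as stated. For the other factors there are three cases.
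\begin{itemize}
\item {\bf Case 1: $j_p=0$.} The term is multiplied by $z$.
\item {\bf Case 2: $j_p$ is odd.} The term is multiplied by $z^{j_p-1}xy$, and we have $xy\,x_{N+J_p}=x_{N+J_p}^2\,x_{N+J}$.
\item {\bf Case 3: $j_p\ge2$ is even.} The term is multiplied by $z^{j_p-1}x^2_{N+J_p+p}$, and we have $x_{N+J_p}=x_{N+J}$.
\end{itemize}
Each case agrees with the claimed formula. For $p=N$ we have $s^Je_{2N+J}=\varphi_J$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem-ins}
Let $w$ be a word of length $N$ whose letters are smaller than $m$. Then
\[
e^{uD}\wt(w)=\sum_{w'}\wt(w')\,\varphi_{|w'|-N}(u),
\]
where $w'$ runs over all words obtained from $w$ by inserting zero or more copies of $m$.
\end{lemma}

\begin{proof}
The words $w'$ correspond to the sequences $\mathbf j$ through
\[
w'=m^{j_0}w_1m^{j_1}w_2\cdots w_Nm^{j_N}.
\]
We first compute $\wt(w')$. A copy of $m$ is at a peak exactly when it begins a run $m^{j_i}$ with $i\in R$. For this peak $q=J_i$, $r=N-i$, $l=i$ and $\rho=j_i$, so that
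\[
\ind-1\equiv N+J_i+(j_i+1)i\pmod 2 .
\]

A letter of $w$ that is not at a peak of $w$ is not at a peak of $w'$. A peak $t$ of $w$ survives in $w'$ exactly when $j_{t-1}=j_t=0$. In that case its index does not change, because inserting larger letters affects none of $l,r,q,\rho$. Let $P$ be the set of peaks of $w$, let $Q(\mathbf j)\subseteq P$ be the set of those that survive, and put $\theta_t=x^2_{\ind(t)-1}$ for $t\in P$. Comparing with~\eqref{eq-g}, we get
\begin{equation}\label{eq-wt}
\wt(w')=g(\mathbf j)\prod_{t\in Q(\mathbf j)}\frac{\theta_t}{z^2}.
\end{equation}

Two peaks are never adjacent, so the pairs $\{t-1,t\}$ with $t\in P$ are disjoint subsets of $[N]$. Deleting two adjacent zeros among $j_1,\ldots,j_N$ preserves the parity of every subscript in~\eqref{eq-g}, and hence divides $g(\mathbf j)$ by $z^2$. For $T\subseteq P$, Lemma~\ref{lem-g} with $N-2|T|$ in place of $N$ therefore gives
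\begin{equation}\label{eq-T}
z^{2|T|}X_NZ^{N-2|T|}=\sum_{\mathbf j:\ T\subseteq Q(\mathbf j)}g(\mathbf j)\,\varphi_{|\mathbf j|}.
\end{equation}

Finally, $\theta_t-z^2$ is $a$ or $b$, so $e^{uD}\theta_t=Z^2+\theta_t-z^2$. Using~\eqref{eq-T}, we obtain
\begin{align*}
e^{uD}\wt(w)&=X_NZ^{N-2|P|}\prod_{t\in P}(Z^2+\theta_t-z^2)\\
&=\sum_{T\subseteq P}z^{2|T|}X_NZ^{N-2|T|}\prod_{t\in T}\Bigl(\frac{\theta_t}{z^2}-1\Bigr)\\
&=\sum_{\mathbf j}g(\mathbf j)\,\varphi_{|\mathbf j|}\sum_{T\subseteq Q(\mathbf j)}\ \prod_{t\in T}\Bigl(\frac{\theta_t}{z^2}-1\Bigr).
\end{align*}
The inner sum equals $\prod_{t\in Q(\mathbf j)}(\theta_t/z^2)$, and the lemma follows from~\eqref{eq-wt}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-main}}]
Let $D$ act on power series in $u_1,\ldots,u_m$ coefficient by coefficient. Then
\[
X(u_1+\cdots+u_m)=e^{u_mD}\cdots e^{u_1D}x .
\]
Each $\varphi_n(u_i)$ has coefficients in $\mathbb Q[a,b]$, so it is annihilated by $D$. The empty word has weight $x$. Every word on $[m]$ arises from it in exactly one way by inserting the $1$'s, then the $2$'s, and so on. Applying Lemma~\ref{lem-ins} $m$ times gives~\eqref{eq-main}.

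Applying~\eqref{eq-expD} instead gives the same expansion, with the right side of~\eqref{eq-op} as coefficient. Since $\varphi_n(u)=u^n+O(u^{n+1})$, such an expansion is unique, and~\eqref{eq-op} follows. The symmetry holds because the operators $C_n(D)$ commute.
\end{proof}

\begin{proof}[{\bf Proof of Corollaries~\ref{cor-add} and~\ref{cor-lin}}]
Set $z=0$. Then $a=y^2$, $b=x^2$, and $X=x\,c$ by~\eqref{eq-X}. A word of length $N$ has nonzero weight exactly when it has $N/2$ peaks, that is, when it is alternating. Dividing~\eqref{eq-main} by $x$, we obtain for arbitrary $a,b$
\begin{equation}\label{eq-alt}
c(u_1+\cdots+u_m)=\sum_{w\ \mathrm{alternating}}a^{\epk(w)}b^{\opk(w)}\prod_{i=1}^m\varphi_{n_i}(u_i).
\end{equation}
The choice $(a,b)=(-1,-k^2)$ gives~\eqref{eq-cn}, and $(a,b)=(-k^2,-1)$ gives its analogue for $\dn$.

Next set $x=0$, $y=k\sqrt{-1}$ and $z=\sqrt{-1}$. Then $(a,b)=(1-k^2,1)$, and~\eqref{eq-ode} is solved by $(s,c,d)=(\sn/\cn,\ \dn/\cn,\ 1/\cn)$. By~\eqref{eq-X}, $X=-k\sn$. The words that contribute have odd length and no odd peak, and their weight is $-k(-1)^{(|w|-1)/2}k^{2\epk(w)}$. This proves~\eqref{eq-sn}.

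Finally, $c(u_1+\cdots+u_m)=\mathcal L(e^{\xi u_1}\cdots e^{\xi u_m})$. Expanding each factor by Lemma~\ref{lem-exp} and comparing with~\eqref{eq-alt} proves Corollary~\ref{cor-lin}. Its case $m=2$ includes the orthogonality of the $C_n$.
\end{proof}

\section{The construction of $\Phi$ and $\Psi$ and proof of Theorem~\ref{thm-bij}}\label{Sec:3}

Stieltjes~\cite{Sti} and Rogers~\cite{Rog} derived their continued fractions from recurrences such as~\eqref{eq-rec}. We realize these recurrences on Jacobi permutations. The main ingredient is a local move that explains~\eqref{eq-pyth}.

If $\pi=\alpha\mu\beta$ with $\mu=\min(\pi)$, then
\begin{equation}\label{eq-height}
\eh(\pi)=\eh(\alpha)+1+\oh(\beta),\qquad \oh(\pi)=\oh(\alpha)+\eh(\beta).
\end{equation}
By induction, $\oh(\pi)$ is even for every Jacobi permutation $\pi$.

\begin{definition}[Pieces]
An odd piece is a Jacobi permutation of odd length, weighted by $\omega$. For $\varepsilon\in\mathbb Z/2\mathbb Z$, an $\varepsilon$-piece is a Jacobi permutation of even length, weighted by $\omega_\varepsilon$.
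\end{definition}

An odd piece with minimum $\mu$ factors as $\sigma=\sigma^0\mu\,\sigma^1$. We regard $\sigma^\varepsilon$ as an $\varepsilon$-piece, with superscripts read modulo $2$, and we put $\bar\sigma=\sigma^1\mu\,\sigma^0$.

For a nonempty $\varepsilon$-piece $\pi=\alpha\mu\beta$ with minimum $\mu$, we write $\pi=[\mu;\tau,\beta]$, where $\tau=\alpha$ if $\varepsilon=0$ and $\tau=\bar\alpha$ if $\varepsilon=1$. We regard $\tau$ as an odd piece and $\beta$ as an $(\varepsilon+1)$-piece. By~\eqref{eq-height},
\begin{equation}\label{eq-pieces}
\omega(\sigma)=\omega_0(\sigma^0)\,\omega_1(\sigma^1),\qquad
\omega_\varepsilon([\mu;\tau,\beta])=a_\varepsilon\,\omega(\tau)\,\omega_{\varepsilon+1}(\beta).
\end{equation}
For $\varepsilon=1$ we have used that $\omega(\bar\alpha)$ is $\omega(\alpha)$ with $a$ and $b$ interchanged, which follows from the first identity.

Both decompositions are reversible: two pieces of the indicated kinds on disjoint sets, together with a letter $\mu$ smaller than all their letters, determine a unique piece. So~\eqref{eq-pieces} shows that the generating functions of $\omega,\omega_0,\omega_1$ satisfy~\eqref{eq-ode}. This is Viennot's interpretation.

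{\bf The flip $f$.} Let $(\pi,\pi')$ be a pair of $\varepsilon$-pieces on disjoint sets. If both are empty, let $f(\pi,\pi')$ be the empty sequence. Otherwise let $\mu$ be their least letter.
\begin{itemize}
\item If $\pi=[\mu;\tau,\beta]$, put $f(\pi,\pi')=(\sigma,\tau)$, where $\sigma$ is the odd piece with minimum $\mu$, $\sigma^\varepsilon=\pi'$ and $\sigma^{\varepsilon+1}=\beta$.
\item If $\pi'=[\mu;\tau,\beta]$, put $f(\pi,\pi')=(\tau,\sigma)$, where $\sigma$ is the odd piece with minimum $\mu$, $\sigma^\varepsilon=\pi$ and $\sigma^{\varepsilon+1}=\beta$.
\end{itemize}

\begin{lemma}\label{lem-flip}
Fix $\varepsilon$ and a nonempty set $S$. The flip is a bijection from the pairs of $\varepsilon$-pieces whose letters partition $S$ onto the pairs of odd pieces whose letters partition $S$. It divides the weight by $a_\varepsilon$.
\end{lemma}

\begin{proof}
Given a pair of odd pieces, let $\sigma$ be the one containing $\mu=\min S$ and let $\tau$ be the other. Replace $\sigma$ by the $\varepsilon$-piece $[\mu;\tau,\sigma^{\varepsilon+1}]$, and replace $\tau$ by $\sigma^\varepsilon$. This inverts $f$. The statement on weights follows from~\eqref{eq-pieces}.
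\end{proof}

\subsection{Bijective proof of part (i)}

An \emph{even history} is a walk on the nonnegative integers with steps $\pm1$ that ends at $0$, in which each step between $h$ and $h+1$ carries a label from $[h+1]$. We write $\sU_i$ and $\sD_i$ for up and down steps with label $i$. An up step from $h$ has weight $a_h$, and a down step has weight $1$.

{\bf The map $\Phi$.} Let $(\pi;\sigma_1,\ldots,\sigma_h)\in\F_h(S)$ and $\mu=\min S$. We remove $\mu$ and record one step as follows.
\begin{itemize}
\item If $\pi=[\mu;\tau,\beta]$, pass to $(\beta;\tau,\sigma_1,\ldots,\sigma_h)$ and record $\sU_1$.
\item If $\mu$ lies in $\sigma_i$, pass to
\[
\bigl(\sigma_i^{h+1};\ \sigma_1,\ldots,\sigma_{i-1},\,f(\pi,\sigma_i^h),\,\sigma_{i+1},\ldots,\sigma_h\bigr).
\]
Record $\sD_i$ if $f(\pi,\sigma_i^h)$ is empty, and $\sU_{i+1}$ otherwise.
\end{itemize}
Repeat until no letter is left. The image under $\Phi$ is the sequence of recorded steps.

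\begin{lemma}\label{lem-Phi}
The map $\Phi$ is a weight-preserving bijection from $\F_h(S)$ onto the even histories that start at $h$ and have $|S|$ steps.
\end{lemma}

\begin{proof}
The set $\F_h(\emptyset)$ has one element if $h=0$ and is empty otherwise, so the claim holds for $S=\emptyset$. Now let $S\ne\emptyset$ and fix the first step. We check that removing $\mu$ is a bijection from the tuples with this first step onto $\F_{h\pm1}(S\setminus\{\mu\})$, the sign being that of the step. Let $\beta$ be the even-length entry of the new tuple.
\begin{itemize}
\item For $\sU_1$, we recover $\pi=[\mu;\tau,\beta]$ from the first odd piece $\tau$.
\item For $\sU_{i+1}$ with $i\in[h]$, we recover $(\pi,\sigma_i^h)$ by applying $f^{-1}$ to the odd pieces in positions $i$ and $i+1$, and $\sigma_i^{h+1}=\beta$.
\item For $\sD_i$ with $i\in[h]$, both $\pi$ and $\sigma_i^h$ are empty, and $\sigma_i^{h+1}=\beta$.
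\end{itemize}
These rules apply to every tuple of the target set. By~\eqref{eq-pieces} and Lemma~\ref{lem-flip}, the weight is divided by $a_h$ in the first two cases and is unchanged in the third. The lemma follows by induction on $|S|$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-bij}(i)}]
We compose $\Phi$ on $\J_n=\F_0([n])$ with the Fran\c{c}on--Viennot bijection~\cite{FV}, which here takes the following form. Start with a single slot $\diamond$. At height $h$ there are $h+1$ slots, numbered $0,\ldots,h$ from the left. If step $j$ is $\sU_{i+1}$, replace slot $i$ by $\diamond j\diamond$. If it is $\sD_i$, replace slot $i$ by $j$. At the end, delete slot $0$.

The result is an alternating permutation whose valleys (the letters in odd positions) are the times of the up steps. Every alternating permutation arises exactly once. Indeed, the word after step $j$ is found by prepending $\infty$ and replacing each maximal factor of letters larger than $j$ by a slot.

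Step $j$ starts at a height congruent to $j-1$ modulo $2$. Hence the exponent of $b$ in the weight is the number of even valleys. By Lemma~\ref{lem-Phi}, this exponent is $\oh(\pi)/2$. Since there are $n/2$ even letters and $n/2$ peaks, the number of even valleys equals the number of odd peaks.
\end{proof}

For example, with $\epsilon$ denoting the empty permutation,
\[
(2143)\xrightarrow{\sU_1}(43;2)\xrightarrow{\sU_2}(\epsilon;3,4)\xrightarrow{\sD_1}(\epsilon;4)\xrightarrow{\sD_1}(\epsilon),
\]
so $2143\mapsto1324$. Likewise $4321\mapsto3412$, $2431\mapsto1423$, $4132\mapsto2314$ and $3142\mapsto2413$.

\subsection{Bijective proof of part (ii)}

An \emph{odd history} is a walk $h_0,h_1,\ldots,h_p=1$ on the odd positive integers with four kinds of steps $\sU,\sD,\sA,\sB$. They change the height by $2,-2,0,0$ and have weights $ab,1,a,b$, respectively. Each vertex $h_j$ carries a label from $[h_j]$, and the step from $h_{j-1}$ to $h_j$ carries a label from $[(h_{j-1}+h_j)/2]$. A \emph{truncated} odd history is the same object with no label on the first vertex.

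{\bf The map $\Psi$.} Take a tuple in $\G_h(S)$ and let $\mu=\min S$. We remove $\mu$ as follows.
\begin{itemize}
\item {\bf Case 1: $h$ is odd and $\mu$ lies in $\sigma_i$.} Pass to
\[
(\sigma_i^0,\sigma_i^1;\sigma_1,\ldots,\sigma_{i-1},\sigma_{i+1},\ldots,\sigma_h),
\]
and record the vertex label $i$.
\item {\bf Case 2: $h$ is even and $\mu$ lies in $\sigma_i$.} Pass to
\[
\bigl(\sigma_1,\ldots,\sigma_{i-1},\,f(\pi^0,\sigma_i^0),\,f(\pi^1,\sigma_i^1),\,\sigma_{i+1},\ldots,\sigma_h\bigr).
\]
Record $(I,i)$, where $I$ is the set of $\varepsilon\in\{0,1\}$ such that $f(\pi^\varepsilon,\sigma_i^\varepsilon)$ is nonempty.
\item {\bf Case 3: $h$ is even and $\pi^\varepsilon=[\mu;\tau,\beta]$, where $\varepsilon\in\{0,1\}$.} Pass to
\[
\bigl(\sigma_1,\ldots,\sigma_h,\tau,f(\pi^{\varepsilon+1},\beta)\bigr).
\]
Record $(\{\varepsilon\},h+1)$ if $f(\pi^{\varepsilon+1},\beta)$ is empty, and $(\{0,1\},h+1+\varepsilon)$ otherwise.
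\end{itemize}
A record $(I,\ell)$ is read as a step with label $\ell$. Its kind is $\sU,\sD,\sA,\sB$ according as $I=\{0,1\},\emptyset,\{0\},\{1\}$. Repeating until no letter is left defines $\Psi$.

\begin{lemma}\label{lem-Psi}
For odd $h$, the map $\Psi$ is a weight-preserving bijection from $\G_h(S)$ onto the odd histories that start at $h$ and have $|S|$ labels. For even $h$, it is a weight-preserving bijection from $\G_h(S)$ onto the truncated odd histories that start at $h+1$ and have $|S|$ labels.
\end{lemma}

\begin{proof}
For $S=\emptyset$, both sides have one element if $h=0$ and are empty otherwise. Let $S\neq\emptyset$. For odd $h$, Case~1 is a weight-preserving bijection
\[
\G_h(S)\longrightarrow[h]\times\G_{h-1}(S\setminus\{\mu\}).
\]
For even $h$, we claim that Cases~2 and~3 together give a bijection
\[
\G_h(S)\longrightarrow\bigsqcup_{I\subseteq\{0,1\}}[h+|I|]\times\G_{h-1+2|I|}(S\setminus\{\mu\})
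\]
which divides the weight by $\prod_{\varepsilon\in I}a_\varepsilon$. Fix a record $(I,\ell)$ and a tuple in the target set.

If $\ell\le h$, we are in Case~2. The $2|I|$ pieces starting at position $\ell$ form one pair for each $\varepsilon\in I$, and $f^{-1}$ recovers $(\pi^\varepsilon,\sigma_\ell^\varepsilon)$ from that pair. For $\varepsilon\notin I$, both $\pi^\varepsilon$ and $\sigma_\ell^\varepsilon$ are empty.

If $\ell>h$, we are in Case~3, and $(I,\ell)$ determines $\varepsilon$. The piece in position $h+1$ is $\tau$. The zero or two pieces after it determine $(\pi^{\varepsilon+1},\beta)$.

So the map is bijective, and the weights are as claimed by~\eqref{eq-pieces} and Lemma~\ref{lem-flip}. The recorded step goes from $h+1$ to $h-1+2|I|$, and the mean of these two heights is $h+|I|$, as the definition of an odd history requires. The lemma follows by induction on $|S|$.
\end{proof}

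\begin{proof}[{\bf Proof of Theorem~\ref{thm-bij}(ii)}]
Let $n=2p+1$. The Fran\c{c}on--Viennot bijection builds every permutation of $[n]$ in exactly one way from a single slot. At time $i$ one chooses a slot and replaces it by $\diamond i\diamond$, $i$, $i\diamond$ or $\diamond i$. These choices make $i$ a local minimum, a local maximum, a double ascent or a double descent, respectively. The last slot disappears at time $n$.

A permutation is doubled exactly when the same kind of replacement is used at times $2j-1$ and $2j$, for every $j\in[p]$. Call the four kinds $\sU,\sD,\sA,\sB$, and let $h_j$ be the number of slots after time $2j$. There are $h_j$ slots to choose from at time $2j+1$, and $(h_{j-1}+h_j)/2$ at time $2j$. So the doubled permutations of $[n]$ correspond to the odd histories that start at $1$ and have $n$ labels. By Lemma~\ref{lem-Psi}, these correspond to $\G_1([n])=\J_n$.

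The descent bottoms are the local minima and the double descents. Hence the number of descents is twice the number of steps of kind $\sU$ or $\sB$. This is twice the exponent of $b$ in the weight, namely $\oh(\pi)$.
\end{proof}

For example, $\pi=13542$ has $\oh(\pi)=2$ and passes through the tuples $(\epsilon,3542;)$, $(543)$, $(54,\epsilon;)$, $(5)$. The steps are $\sB,\sA$ and all labels equal $1$. The image is $34521$, which has two descents.

\subsection{Bijective proof of part (iii)}

This part does not use the flip. It matches two labelings of gaps that obey the same substitution rule, a method used by Chen and Fu~\cite{CF23}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm-bij}(iii)}]
A permutation of $[j]$ has $j+1$ gaps. In the first labeling, the leftmost gap gets $x_j$, the two gaps next to an odd (resp., even) peak get $x$ (resp., $y$), and all other gaps get $z$. The product of the labels is $\wt$. Inserting $j+1$ multiplies this product by
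\begin{itemize}
\item $zx_{j+1}/x_j$, if the leftmost gap is used;
\item $xy/z$, if a gap labeled $z$ is used;
\item $xyz/x_\varepsilon^2=zx_{\varepsilon+1}/x_\varepsilon$, if a gap labeled $x_\varepsilon$ next to a peak is used.
\end{itemize}
Thus, in the multiset of labels, the label of the chosen gap is replaced by the other two variables.

For the second labeling, put $(y_0,y_1,y_*)=(x,z,y)$ if $n$ is even and $(y_0,y_1,y_*)=(y,z,x)$ if $n$ is odd. For $\varepsilon,\delta\in\mathbb Z/2\mathbb Z$, define a labeling $\lambda_{\varepsilon,\delta}$ of every permutation recursively. The only gap of the empty permutation gets $y_\varepsilon$ if $\delta=0$, and $y_*$ if $\delta=1$. For $\pi=\alpha\min(\pi)\beta$, label the gaps of $\alpha$ by $\lambda_{\varepsilon,\delta+1}$ and those of $\beta$ by $\lambda_{\varepsilon+1,0}$. Inserting a new largest letter again replaces the label of the chosen gap by the other two variables.

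By induction, $y_*$ is absent from $\lambda_{\varepsilon,\delta}(\pi)$ exactly when $\pi$ is a Jacobi permutation with $|\pi|\equiv\delta\pmod2$. In that case~\eqref{eq-height} shows that the product of the labels is $y_\varepsilon^{\oh(\pi)+1}y_{\varepsilon+1}^{\eh(\pi)}$.

Take $\varepsilon=0$ and $\delta=n\bmod2$, so that both labelings give the empty permutation the label $x$. Build $\pi$ and its image $\pi^*$ together by inserting $1,\ldots,n$. When $j$ enters the $i$th gap with a given label in the second labeling of $\pi$, insert it into the $i$th gap with that label in the first labeling of $\pi^*$. The two multisets of labels agree at every stage, so $\pi\mapsto\pi^*$ is a bijection on all permutations of $[n]$.

Moreover, $\pi\in\J_n$ and $\oh(\pi)=2r$ if and only if $\wt(\pi^*)=y_0^{2r+1}z^{n-2r}$. This is the condition in (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm-add}}\label{Sec:4}

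We cut a history in two and reverse its first part. This is the lattice path form of the Stieltjes--Rogers addition theorem (see~\cite{Fla}). Lemmas~\ref{lem-Phi} and~\ref{lem-Psi} allow us to turn both parts back into Jacobi permutations.

\begin{proof}[{\bf Proof of Theorem~\ref{thm-add}}]
Let $\pi\in\F_0(S)$. Cut $\Phi(\pi)$ after $|S'|$ steps, say at height $h$. The second part is an even history starting at $h$. So is the first part read backwards, since the labels allowed on a step do not depend on its direction. Applying $\Phi^{-1}$ to both parts gives an element of $\F_h(S')\times\F_h(S'')$, and every such element arises exactly once.

The first part has one more up step than down steps between $i$ and $i+1$ if $i<h$, and equally many if $i\ge h$. Hence reversal divides its weight by $a_0a_1\cdots a_{h-1}$.

Now let $\sigma\in\G_1(S)$, and let $h_0,\ldots,h_p$ be the vertices of $\Psi(\sigma)$. Put $j=\lfloor|S'|/2\rfloor$ and write $h_j=2i+1$. Cut the history at this vertex. Give the label of the vertex to the first part if $|S'|$ is odd, and to the second part otherwise. The two parts then have $|S'|$ and $|S''|$ labels.

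Reverse the first part, interchanging $\sU$ and $\sD$ and keeping $\sA$ and $\sB$. The conditions on the labels are invariant under reversal. So we obtain an odd history and a truncated odd history, both starting at $2i+1$. By Lemma~\ref{lem-Psi}, they correspond to an element of $\G_{2i+1}(S')\times\G_{2i}(S'')$ if $|S'|$ is odd, and of $\G_{2i}(S')\times\G_{2i+1}(S'')$ if $|S'|$ is even. In each case the other product is empty by parity, and the construction is reversible. The first part had $i$ more steps $\sU$ than steps $\sD$, so the weight is divided by $(ab)^i$.

It remains to pass to generating functions. The exponential generating functions of $\F_h$, $\G_{2i+1}$ and $\G_{2i}$ are $\varphi_h$, $s^{2i+1}$ and $s^{2i}cd$. The coefficient of $u^{|S'|}v^{|S''|}/(|S'|!\,|S''|!)$ in $c(u+v)$ is the total weight of $\F_0(S)$, and in $s(u+v)$ it is that of $\G_1(S)$. The two bijections therefore give
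\begin{align*}
c(u+v)&=\sum_{h\ge0}a_0a_1\cdots a_{h-1}\,\varphi_h(u)\varphi_h(v),\\
s(u+v)&=\sum_{i\ge0}\bigl(ab\,s(u)^2s(v)^2\bigr)^i\bigl(s(u)c(v)d(v)+s(v)c(u)d(u)\bigr).
\end{align*}
Summing the geometric series yields~\eqref{eq-addition}.
\end{proof}

\end{document}
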